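\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ccset}{S_{\mathsf c}}
\newcommand{\dl}{\,d\ell}

\title{Smaller convex coverings of closed curves\\ under translation and discrete rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study convex regions of small area that contain every closed curve of length $2$ after a translation and a rotation by a multiple of $2\pi/k$. Jung, Yoon, Ahn and Tokuyama proved that the equilateral triangle of height $1$ is optimal for $k=2$. They conjectured that the equilateral triangle of height $\cos(\pi/12)$, of area about $0.5387$, is optimal for $k=4$. We disprove this conjecture. By sharpening their theorem for $k=2$, we obtain a covering for $k=4$ of area less than $0.5253$, which is minimal under inclusion. We also raise the lower bound for $k=4$ from $1/2$ to $0.5139$. Finally, we give trapezoidal coverings for all even $k\ge4$, and we reduce the upper bound for $k=3$ from $46/81\approx0.5679$ to $0.5647$.
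\end{abstract}

\section{Introduction}
Let $G$ be a group of motions of the plane. A region $K$ is a \emph{$G$-covering} of a family $S$ if each member of $S$ is mapped into $K$ by some element of $G$. The universal covering problem asks for a convex $G$-covering of least area. The classical choices of $G$ are the group $T$ of translations and the group of all rigid motions.

Few such problems have been solved. P\'al~\cite{Pal} showed that an equilateral triangle of height $1$ is an optimal convex $T$-covering of the unit segments. Moser's worm problem, on arcs of unit length, is open; see Keller~\cite{Keller} for recent bounds. Our subject is the family $\ccset$ of closed curves of length $2$. Under rigid motions its optimal area lies between $0.4$~\cite{GS} and $0.441$~\cite{W}. Under translations the known bounds are about $0.620$ and $0.657$~\cite[Section~11.4]{BMP}. Balitskiy, Mitrofanov and Polyanskii~\cite{BMiP} give a recent account of the translation problem.

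Jung, Yoon, Ahn and Tokuyama~\cite{JYAT} studied the group $G_k$ generated by $T$ and the rotation by $2\pi/k$. Let $\alpha_k$ be the infimum of the areas of convex $G_k$-coverings of $\ccset$, and let
\[
\triangle_r=\{(x,y): y\ge0,\ \sqrt3\,|x|+y\le r\}
\]
be the equilateral triangle of height $r$. Their main theorem states that $\triangle_1$ is a $G_2$-covering of $\ccset$, which gives $\alpha_2=1/\sqrt3$ by P\'al's theorem. For $\beta=\cos(\pi/12)$, they proved that $\triangle_\beta$ is a $G_4$-covering that is minimal under inclusion, and they conjectured that it has least area~\cite[Conjecture~1]{JYAT}. Their results give
\[
\tfrac12\le\alpha_4\le\tfrac{3+2\sqrt3}{12}=0.5386\ldots,\qquad \alpha_3\le\tfrac{46}{81}=0.5679\ldots,
\]
and we know of no later improvement of these bounds.

We show that the conjecture is false. Our main result, Theorems~\ref{thm:upper} and~\ref{thm:lower} together, is
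\[
0.5139\ \le\ \alpha_4\ \le\ \frac{\pi}{18}+\frac{4+5\sqrt3-4\sqrt2-2\sqrt6}{6}=0.52526\ldots .
\]
This removes about $70\%$ of the previous gap, although it does not determine $\alpha_4$. The covering is a trapezoid with two corners rounded by elliptic arcs. It rests on a sharper form of the $G_2$ theorem (Theorem~\ref{thm:G2}), which says how far $\triangle_1$ can be shrunk for a curve that is both wide and tall. We also give a covering for every even $k\ge4$ (Theorem~\ref{thm:trap}) and prove $\alpha_3<0.5647$ (Theorem~\ref{thm:G3}).

Two ideas are taken from~\cite{JYAT}. One is to truncate a covering after rotating the curve so that its height is small, which is done there for $k=3$. The other is that a closed $G_4$-covering contains two orthogonal unit segments. Mixed areas are a known tool for lower bounds in worm problems; see Khandhawit~\cite{Kh} and the work of Mazur cited there.

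\medskip
We write $\|C\|$ and $\ell(C)$ for the area and the perimeter of a compact convex set $C$, a segment being counted twice in the perimeter. The support function is $\sigma_C(n)=\max_{z\in C}n\cdot z$, and $u_\theta=(\cos\theta,\sin\theta)$. The \emph{width} $w$ and the \emph{height} $h$ of $C$ are its horizontal and vertical extents. We put $(x,y)^\perp=(y,-x)$, and $C^\perp$ is the image of $C$ under this quarter turn. We say that $C$ \emph{fits} in $K$ if $K$ contains a translate of $C$.

The convex hull of a curve in $\ccset$ has perimeter at most $2$. By scaling and approximation, a compact convex set is therefore a $G_k$-covering of $\ccset$ if and only if it is a $G_k$-covering of the convex polygons of perimeter $2$. In that case it covers every compact convex set of perimeter at most $2$.

We use the following standard properties of the mixed area $V$~\cite[Chapter~5]{Sch}. It is monotone in each argument, $V(C,C)=\|C\|$, and $2V(C,D)=r\,\ell(C)$ for a disk $D$ of radius $r$. If $P$ is a convex polygon with outer normals $n_i$, each scaled to the length of its edge, then $2V(C,P)=\sum_i\sigma_C(n_i)$.

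\section{Covering under rotation by 180 degrees}
Let $C$ be a convex polygon of perimeter $2$. The least $r$ for which $C$ fits in $\triangle_r$ is
\[
\lambda(C)=\sigma_C(u_{\pi/6})+\sigma_C(u_{5\pi/6})+\sigma_C(u_{3\pi/2}).
\]
On each edge of $C$, let $\phi\in[0,\pi/2]$ be the angle between the edge and the horizontal. Integrals with respect to arc length $d\ell$ are taken over the boundary of $C$. The projection of the boundary to a line covers the projection of $C$ twice, so
\begin{equation}\label{eq:proj}
2w=\int\cos\phi\dl,\qquad 2h=\int\sin\phi\dl,\qquad \lambda(C)+\lambda(-C)=\int N(\phi)\dl,
\end{equation}
where
\[
N(\phi)=\tfrac12\bigl(\sin\phi+\cos(\phi-\tfrac\pi6)+|\cos(\phi+\tfrac\pi6)|\bigr)=
\begin{cases}\cos(\phi-\pi/6),&\phi\le\pi/3,\\ \sin\phi,&\phi\ge\pi/3.\end{cases}
\]
Since $N\le1$, we have
\begin{equation}\label{eq:G2}
\lambda(C)+\lambda(-C)\le2 .
\end{equation}
Hence $C$ or $-C$ fits in $\triangle_1$, as shown in~\cite[Lemmas~1 and~2]{JYAT}. Our refinement includes a term that measures the nearly horizontal part of the boundary. Put
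\[
g(\phi)=\max\{0,\cos\phi-3\sin\phi\},\qquad F(C)=\int g(\phi)\dl .
\]
Note that $g(\phi)=0$ for $\phi\ge\pi/6$.

\begin{theorem}\label{thm:G2}
Let $0\le\eps\le\pi/12$ and $\delta=2-2\cos\eps$. If a convex polygon $C$ of perimeter $2$ satisfies $w+\sqrt3\,h\ge2\sin(\pi/3+\eps)$, then
\[
\lambda(C)+\lambda(-C)+\delta+2\delta F(C)\le2 .
\]
In particular, $C$ or $-C$ fits in $\triangle_{\cos\eps}$.
\end{theorem}
\begin{proof}
Put $t=|\phi-\pi/3|$ and $\tau=\pi/6-\eps$. Then $N(\phi)=\cos(\pi/6-t)$, and \eqref{eq:proj} gives
\[
\int\cos t\dl=w+\sqrt3\,h\ge2\cos\tau .
\]
Comparing the coefficients of $\sin t$ and $\cos t$ verifies the identity
\begin{equation}\label{eq:id}
2\sin\tau\,\cos(\pi/6-t)+2\sin\eps\,\cos t=\cos(t-\tau).
\end{equation}

We claim that $\cos(t-\tau)+g(\phi)/8\le1$. This is clear if $g(\phi)=0$. Otherwise $\phi<\pi/6$ and $t-\tau=\pi/6+\eps-\phi$, so the left side is at most
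\[
\cos(\pi/6-\phi)+\frac{\cos\phi-3\sin\phi}{8}
=\frac{(4\sqrt3+1)\cos\phi+\sin\phi}{8}\le\frac{\sqrt{50+8\sqrt3}}{8}<1 .
\]
Integrating \eqref{eq:id} now gives
\[
2\sin\tau\int N\dl+\frac{F(C)}8\le2-4\sin\eps\cos\tau=4\sin\tau\cos\eps ,
\]
where the equality uses $\sin(\tau+\eps)=1/2$. Thus
\[
\lambda(C)+\lambda(-C)+\frac{F(C)}{16\sin\tau}\le2-\delta .
\]
Finally, $\delta\sin\tau\le\eps^2\tau\le(\pi/12)^3<1/32$, so $2\delta\le1/(16\sin\tau)$.
\end{proof}

\section{Covering under rotation by 90 degrees}
We begin with a short counterexample to the conjecture. We then reduce it to a covering that is minimal under inclusion.

\subsection{A trapezoidal covering}
\begin{theorem}\label{thm:trap}
Let $k\ge4$ be even and let $h_k=2/(k\sin(\pi/k))$. The trapezoid $\triangle_1\cap\{y\le h_k\}$, of area $h_k(2-h_k)/\sqrt3$, is a $G_k$-covering of $\ccset$.
\end{theorem}
\begin{proof}
The function $\sum_{j=0}^{k/2-1}|\sin(\theta+2j\pi/k)|$ has period $2\pi/k$. On $[0,2\pi/k]$ it equals $\cos(\theta-\pi/k)/\sin(\pi/k)$. Hence, for a convex polygon of perimeter $2$, the heights of its copies rotated by $2j\pi/k$, $0\le j<k/2$, add up to at most $1/\sin(\pi/k)$. One such copy $C$ has height at most $h_k$.

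The copy $-C$ has the same height, and it is allowed because $k$ is even. By \eqref{eq:G2}, one of the two fits in $\triangle_1$. Move it vertically down to the base. It stays in $\triangle_1$ and ends up in the trapezoid.
\end{proof}

\begin{corollary}
The triangle $\triangle_\beta$ is not a convex $G_4$-covering of $\ccset$ of least area.
\end{corollary}
\begin{proof}
For $k=4$ the trapezoid has area $(2\sqrt2-1)/(2\sqrt3)=0.5278\ldots<\|\triangle_\beta\|$.
\end{proof}
This is consistent with the minimality of $\triangle_\beta$ under inclusion, since the base of the trapezoid is longer than a side of $\triangle_\beta$.

\subsection{Construction of a smaller covering}
Put $H=1/\sqrt2$ and $y_0=1-1/\sqrt6$. As $\eps$ runs from $0$ to $\pi/12$, the number
\[
y(\eps)=\frac{2\sin(\pi/3+\eps)-H}{\sqrt3}
\]
increases from $y_0$ to $H$. Define a function $\delta$ on $[0,H]$ by $\delta=0$ on $[0,y_0]$ and $\delta(y(\eps))=2-2\cos\eps$. Its derivative at $y(\eps)$ is $\sqrt3\sin\eps/\cos(\pi/3+\eps)$, so $\delta$ is convex and nondecreasing. Let
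\[
f(y)=\frac{1-y-\delta(y)}{\sqrt3},\qquad \Gamma_4=\{(x,y):0\le y\le H,\ |x|\le f(y)\}.
\]
We will need the values
\begin{equation}\label{eq:values}
H-y_0=0.11535\ldots,\quad \delta(H)=2-2\beta=0.06814\ldots,\quad f(y_0)=0.2357\ldots,\quad f(H)=0.1297\ldots .
\end{equation}
The function $f$ is positive, decreasing and concave. So $\Gamma_4$ is convex, and it is obtained from the trapezoid for $k=4$ by cutting the two upper corners along elliptic arcs. Its area is
\begin{align*}
\|\Gamma_4\|&=\frac{2\sqrt2-1}{2\sqrt3}-\frac83\int_0^{\pi/12}(1-\cos\eps)\cos(\pi/3+\eps)\,d\eps\\
&=\frac{\pi}{18}+\frac{4+5\sqrt3-4\sqrt2-2\sqrt6}{6}<0.5253 .
\end{align*}

\begin{theorem}\label{thm:upper}
The region $\Gamma_4$ is a convex $G_4$-covering of $\ccset$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $F^+(C)$ be the integral of $g(\phi)$ over the upper boundary of $C$, so that $F^+(C)+F^+(-C)=F(C)$. The next lemma uses the fact that a polygon obstructed by both rounded corners has a broad, flat top.

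\begin{lemma}\label{lem:fail}
If a convex polygon $C$ of height $h\le H$ does not fit in $\Gamma_4$, then
\[
2\lambda(C)+\delta(h)+4\delta(h)F^+(C)>2 .
\]
\end{lemma}
\begin{proof}
Place $C$ with its lowest point on the $x$-axis. No horizontal translation takes it into $\Gamma_4$, so there are points $(x_1,y_1),(x_2,y_2)\in C$ with
\begin{equation}\label{eq:pair}
x_1-x_2>f(y_1)+f(y_2).
\end{equation}
Since $f$ is decreasing, we may take both points on the upper boundary of $C$. By \eqref{eq:pair},
\[
2<(\sqrt3x_1+y_1)+(-\sqrt3x_2+y_2)+\delta(y_1)+\delta(y_2)\le2\lambda(C)+\delta(y_1)+\delta(y_2).
\]
This proves the lemma if $y_1\le y_0$ or $y_2\le y_0$.

Suppose that $y_1,y_2>y_0$, and put $D=2h-y_1-y_2\ge0$. The convexity of $\delta$ and \eqref{eq:values} give
\[
\delta(y_1)+\delta(y_2)\le\delta(h)\Bigl(2-\frac{D}{h-y_0}\Bigr)\le\delta(h)(2-8.4D).
\]
It remains to show that $4F^+(C)\ge1-8.4D$.

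The inequality $f(y)\ge\frac18+0.9(H-y)$ holds at $y_0$ and at $H$ by \eqref{eq:values}, and hence on $[y_0,H]$ by concavity. So $x_1-x_2>\frac14+0.9D$. The upper boundary between the two points is the graph of a concave function bounded by $h$, so its total vertical variation is at most $D$. Integrating $\cos\phi-3\sin\phi$ along this arc gives
\[
F^+(C)\ge x_1-x_2-3D>\tfrac14-2.1D.\qedhere
\]
\end{proof}

To prove the theorem, suppose that $C$ is a convex polygon of perimeter $2$ and that none of $\pm C,\pm C^\perp$ fits in $\Gamma_4$. We may assume $h\le w$. By \eqref{eq:proj} we have $w+h\le\sqrt2$, so $h\le H$. Averaging Lemma~\ref{lem:fail} over $C$ and $-C$ gives
\begin{equation}\label{eq:fail}
\lambda(C)+\lambda(-C)+\delta(h)+2\delta(h)F(C)>2 .
\end{equation}
By \eqref{eq:G2} this forces $\delta(h)>0$. Thus $h=y(\eps)$ for some $\eps\in(0,\pi/12]$.

If $w\ge H$, then $w+\sqrt3\,h\ge2\sin(\pi/3+\eps)$, and \eqref{eq:fail} contradicts Theorem~\ref{thm:G2}.

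In the remaining case $y_0<h\le w<H$. Then \eqref{eq:fail} also holds for $C^\perp$, with $w$ in place of $h$. Put $\kappa=\delta(H)/(H-y_0)=0.5907\ldots$, so that $\delta(y)\le\kappa(y-y_0)$ on $[y_0,H]$. Adding the two instances of \eqref{eq:fail} and using \eqref{eq:proj}, we get
\begin{equation}\label{eq:J}
4<\int J(\phi)\dl-2\kappa y_0,
\end{equation}
where
\[
J(\phi)=N(\phi)+N(\tfrac\pi2-\phi)+\tfrac\kappa2(\cos\phi+\sin\phi)+2\delta(H)\bigl(g(\phi)+g(\tfrac\pi2-\phi)\bigr).
\]

We claim that $J\le2\beta+\kappa H=2.349\ldots$. By symmetry we may assume $\phi\le\pi/4$, so that $g(\pi/2-\phi)=0$. The sum $N(\phi)+N(\pi/2-\phi)$ equals $2\beta\cos(\phi-\pi/12)$ on $[0,\pi/6]$ and $2\beta\cos(\phi-\pi/4)$ on $[\pi/6,\pi/4]$. This proves the claim when $g(\phi)=0$. If $g(\phi)>0$, then $\phi<\pi/6$ and
\begin{align*}
J(\phi)&=\Bigl(1+\tfrac{\sqrt3}2+\tfrac\kappa2+2\delta(H)\Bigr)\cos\phi+\Bigl(\tfrac12+\tfrac\kappa2-6\delta(H)\Bigr)\sin\phi\\
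&\le2.3\cos\phi+0.39\sin\phi<2.34 .
\end{align*}

By the claim, the right side of \eqref{eq:J} is at most $4\beta+2\kappa(H-y_0)=4\beta+2\delta(H)=4$. This contradiction proves Theorem~\ref{thm:upper}.\qed

\subsection{Minimality under inclusion}
\begin{proposition}
No proper closed convex subset of $\Gamma_4$ is a $G_4$-covering of $\ccset$.
\end{proposition}
\begin{proof}
Let $K\subseteq\Gamma_4$ be a closed convex $G_4$-covering. A possibly degenerate parallelogram of perimeter $2$ and width greater than $H$ fits in $K$, because its quarter turn is too tall. By compactness, so does every limit of such parallelograms. In particular, the unit segments in the directions $u_{\pi/6}$ and $u_{5\pi/6}$ fit in $K$. Their only positions in $\triangle_1$ are altitudes, so $K$ contains both lower corners of $\Gamma_4$.

Fix $\eps\in[0,\pi/12]$, and put $h=y(\eps)$ and $\tau=\pi/6-\eps$. The vector $(H,h)$ has length at most $1$, and its inner product with $u_{\pi/3}$ is $\cos\tau$. Therefore
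\[
(H,h)=s\,u_{\pi/3-\tau}+(1-s)\,u_{\pi/3+\tau}
\]
for some $s\in[0,1]$, and $s>0$ because $H>1/2$. The parallelogram $P$ spanned by the two summands has perimeter $2$, width $H$ and height $h$. Turning the first summand slightly clockwise increases the width, so $P$ fits in $K$. On every edge of $P$ we have $N=\cos\eps$, and hence $2\lambda(P)=2-\delta(h)$.

Place $P$ in $K$, with its lowest vertex at height $z\ge0$. The opposite vertex $(x_1,z+h)$ maximizes $\sqrt3x+y$ on $P$, while $-\sqrt3x+y\le1$ on $P$. Thus
\[
2-\delta(h)=2\lambda(P)\le(\sqrt3x_1+z+h)+1-2z\le2-\delta(z+h)-2z .
\]
This forces $z=0$ and $x_1=f(h)$. So $K$ contains the right elliptic arc, and by the mirror argument it contains the left one. The convex hull of these arcs and the two lower corners is $\Gamma_4$.
\end{proof}
The parallelogram $P$ also shows that the height $\cos\eps$ in Theorem~\ref{thm:G2} cannot be reduced.

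\section{A lower bound under rotation by 90 degrees}
\begin{theorem}\label{thm:lower}
Every convex $G_4$-covering of $\ccset$ has area at least $0.5139$.
\end{theorem}

For even $k\ge6$, Theorem~\ref{thm:trap} gives $\alpha_k\le8/(9\sqrt3)<0.5133$. This yields the following consequence.
\begin{corollary}
For every even $k\ge6$ we have $\alpha_k<\alpha_4$.
\end{corollary}

Let $K$ be a convex $G_4$-covering of $\ccset$ of finite area. It contains a disk, so it is bounded, and we may assume that it is compact. Every isometric image of $K$ is again a $G_4$-covering, so we are free to choose the coordinate axes.

\subsection{An inscribed quadrilateral}
\begin{lemma}\label{lem:cross}
The set $K$ contains two orthogonal unit segments that have a common point.
\end{lemma}
\begin{proof}
The directions of the unit segments in $K$ form a nonempty closed set $E$. The sets $E$ and $E^\perp$ cover the circle, so they meet. This gives two orthogonal unit segments in $K$, and we take their lines as the axes.

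If the origin is in $K$, we slide each segment along its axis until it contains the origin. Otherwise, after reflections, the segments are $[x_1,x_1+1]\times\{0\}$ and $\{0\}\times[y_1,y_1+1]$ with $x_1\ge y_1>0$. The horizontal chord of their convex hull through $(0,y_1)$ has length $(x_1+1)/(y_1+1)\ge1$, and a part of it can replace the first segment.
\end{proof}

By Lemma~\ref{lem:cross} we may assume that $K$ contains the possibly degenerate quadrilateral $Q$ with vertices $(p,0),(0,q),(-a,0),(0,-b)$, where
\[
0\le a\le b\le\tfrac12,\qquad p=1-a,\qquad q=1-b .
\]
Put $c=bq/p$. Then
\begin{equation}\label{eq:c}
b-c=\frac{b(b-a)}p\ge0,\qquad c-a=\frac{(b-a)(1-a-b)}p\ge0 .
\end{equation}
The outer normals of $Q$, scaled to the edge lengths, are $(q,p)$, $(-q,a)$, $(-b,-a)$ and $(b,-p)$. We distribute them over two triples, each with sum zero:
\begin{align*}
m_1&=(q-c,\,q-a),&m_2&=(-q,\,a),&m_3&=(c,\,-q),\\
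n_1&=(c,\,b),&n_2&=(-b,\,-a),&n_3&=(b-c,\,a-b).
\end{align*}
Here $m_1,n_1$ are nonnegative multiples of $(q,p)$ that add up to $(q,p)$, and $m_3,n_3$ are nonnegative multiples of $(b,-p)$ that add up to $(b,-p)$. Define
\[
U(C)=\sum_{i=1}^3\sigma_C(m_i),\qquad W(C)=\sum_{i=1}^3\sigma_C(n_i).
\]
Both functionals are monotone, invariant under translation, and linear under Minkowski combinations. Moreover, $2\|K\|\ge2V(K,Q)=U(K)+W(K)$.

On a segment with vector $v$, the value of $U$ is $\sum_i\max\{0,v\cdot m_i\}$. This is at least each $|v\cdot m_i|$, since the $m_i$ add up to zero. The same holds for $W$. Hence, if $P$ is the parallelogram spanned by $v$ and $v'$, then for all $i,j$
\begin{equation}\label{eq:par}
U(P)\ge|v\cdot m_i|+|v'\cdot m_j|,\qquad W(P)\ge|v\cdot n_i|+|v'\cdot n_j| .
\end{equation}
Since $K$ contains a horizontal unit segment, the numbers $\xi=U(K)-q$ and $\eta=W(K)-b$ are nonnegative. We have $2\|K\|\ge1+\xi+\eta$.

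\subsection{Proof of Theorem~\ref{thm:lower}}
Put $\mu=0.0278$. It suffices to show that $\xi+\eta\ge\mu$. Throughout this subsection we assume $\xi+\eta<\mu$ and seek a contradiction. First, two squares restrict the shape of $Q$.

\begin{lemma}\label{lem:squares}
We have $c\ge1.048\,b(1-b)$, \ $4b+7c+8a>3.04$, \ and \ $b>0.16$.
\end{lemma}
\begin{proof}
Every square of side $1/2$ fits in $K$, since it is invariant under a quarter turn. Apply \eqref{eq:par} with $(i,j)=(1,3)$. For $v=(1,1)/(2\sqrt2)$ and $v'=v^\perp$ we get
\[
1+\mu>U(K)+W(K)\ge\frac{(3q-a)+(3b-a)}{2\sqrt2}=\frac{3-2a}{2\sqrt2}.
\]
So $a>0.046$ and $1/p>1.048$, which gives the first inequality.

For $v=(15,8)/34$ and $v'=v^\perp$ we get $34\,U(K)\ge38q-7c-8a$. Hence $4b+7c+8a\ge4-34\xi>3.04$. As $a\le c\le b$, it follows that $19b>3.04$.
\end{proof}

Call a centrally symmetric compact convex set $Z$ of perimeter at most $2$ a \emph{test set}, and put
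\[
X(Z)=U(Z)-q,\qquad Y(Z)=W(Z^\perp)-b .
\]
At least one of $Z$ and $Z^\perp$ fits in $K$. If $Z$ fits, then $X(Z)\le\xi$. If $Z^\perp$ fits, then $Y(Z)\le\eta$.

\begin{lemma}\label{lem:tests}
There are test sets $Z_0,Z_1$ with $X(Z_0)\ge\mu$, \ $Y(Z_1)\ge\mu$, \ and \ $X(Z_i)+Y(Z_i)\ge\mu$ for $i=0,1$.
\end{lemma}
\begin{proof}
We take for $Z_1$ a unit segment with vector $(-s,t)$. Using $m_3$ and $n_1$ in \eqref{eq:par} gives
\[
X(Z_1)\ge cs+qt-q,\qquad Y(Z_1)\ge ct+bs-b .
\]
The quadratic polynomials in $b$ below are concave, so their lower bounds need only be checked at the ends of the stated intervals.

Suppose first that $0.16<b\le1/3$. Take $(s,t)=(8,15)/17$, and note that $17\mu<0.48$. By Lemma~\ref{lem:squares},
\[
17\,Y(Z_1)\ge15c-9b\ge b(6.72-15.72b)>0.49 .
\]
Also $17(X(Z_1)+Y(Z_1))\ge23c-7b-2$, so it suffices to show $23c-7b\ge2.48$. For $1/4\le b\le1/3$ we have $23c-7b\ge b(17.104-24.104b)>2.7$. For $b\le1/4$, equation \eqref{eq:c} gives $b-c\le(b-a)/3$, that is, $a\le3c-2b$. Lemma~\ref{lem:squares} then gives $31c-12b>3.04$, and so
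\[
23c-7b=\tfrac{23}{31}(31c-12b)+\tfrac{59}{31}b>2.56 .
\]

Suppose next that $1/3<b\le1/2$. Take $s=t=H=1/\sqrt2$. By Lemma~\ref{lem:squares} we have $c>0.232$, and
\begin{align*}
Y(Z_1)&\ge1.048\,Hb(1-b)-(1-H)b>0.038,\\
X(Z_1)+Y(Z_1)&\ge2Hc-(1-H)>0.035 .
\end{align*}
This completes the choice of $Z_1$.

If $a>0.36$, then $b,c>0.36$, so $X(Z_1)\ge0.36H-0.64(1-H)>0.06$. In this case we take $Z_0=Z_1$.

If $a\le0.36$, let $Z_0$ be the parallelogram spanned by $v=(-0.2278,\,0.8278)$ and $v'=(0.1,\,0.1)$. It is a test set, because $|v|^2<0.73715<(1-|v'|)^2$. By \eqref{eq:par},
\begin{align*}
X(Z_0)&\ge-v\cdot m_3+v'\cdot m_1-q=\mu(q+c)+0.1(c-a),\\
Y(Z_0)&\ge-v^\perp\cdot n_2+(v')^\perp\cdot n_3-b=\mu(a+b)-0.1(c-a).
\end{align*}
The sum of the right sides is $\mu(1+a+c)\ge\mu$. Finally, \eqref{eq:c} gives
\[
X(Z_0)-\mu\ge0.1(c-a)-\mu(b-c)=\frac{b-a}p\bigl(0.1(1-a-b)-\mu b\bigr)\ge0,
\]
since $0.1(1-a-b)\ge0.014$ and $\mu b\le0.0139$.
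\end{proof}

Consider the test sets $Z_\theta=(1-\theta)Z_0+\theta Z_1$ for $0\le\theta\le1$. Let $I$ be the set of $\theta$ for which $Z_\theta$ fits in $K$, and let $I'$ be the set of $\theta$ for which $Z_\theta^\perp$ fits in $K$. These sets are closed and they cover $[0,1]$. Since $X(Z_0)>\xi$ we have $0\in I'$, and since $Y(Z_1)>\eta$ we have $1\in I$. So some $\theta$ lies in both. For this $\theta$, linearity gives
\[
\xi+\eta\ge X(Z_\theta)+Y(Z_\theta)\ge\mu .
\]
This contradiction proves Theorem~\ref{thm:lower}.\qed

\section{Covering under rotation by 120 degrees}
The \emph{church window} $\{(x,y):y\ge0,\ |x|\le(1-y^2)/2\}$ is a $T$-covering of $\ccset$, as shown by Bezdek and Connelly~\cite{BC}; see also~\cite[Section~5]{JYAT}. The $G_3$-covering $\Gamma_3$ of~\cite{JYAT} is the part of it with $y\le2/3$. We cut off the two upper corners and put
\[
\Gamma_3'=\Gamma_3\cap\{(x,y):|x|+2y\le1.545\}.
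\]
The area of this region is
\[
\|\Gamma_3'\|=\frac{46}{81}-\int_{2-\sqrt{1.91}}^{2/3}\bigl(1.91-(2-y)^2\bigr)\,dy=0.56466\ldots .
\]

\begin{theorem}\label{thm:G3}
The region $\Gamma_3'$ is a convex $G_3$-covering of $\ccset$.
\end{theorem}

Let $C$ be a convex polygon of perimeter $2$, and let $d_1$ and $d_2$ be its extents in the directions $u_{\pi/6}$ and $u_{5\pi/6}$. Rotation by $2\pi/3$ permutes $h,d_1,d_2$ cyclically, so we may assume $h\le d_1,d_2$. By \eqref{eq:G2} we have $h+d_1+d_2\le2$, and so $h\le2/3$. Place $C$ with its lowest point on the $x$-axis, so that $\sigma_C(0,-1)=0$. Let $(x_1,y_1)$ and $(x_2,y_2)$ be any two points of $C$.

We need a consequence of the monotonicity of mixed area. Suppose that $e_1,\dots,e_n$ are the counterclockwise edge vectors of a convex polygon $P$ contained in a disk of radius $\rho$. They are the scaled outer normals of a quarter turn of $P$, so
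\begin{equation}\label{eq:disk}
\sum_i\sigma_C(e_i)\le\rho\,\ell(C)=2\rho .
\end{equation}

\begin{lemma}\label{lem:ll}
$x_1-x_2+2y_1+2y_2\le3.09$.
\end{lemma}
\begin{proof}
Since $y_1\le d_1$ and $y_2\le d_2$, the left side is at most
\[
\sigma_C(1,1.02)+\sigma_C(-1,1.02)+0.98(d_1+d_2).
\]
This is the sum of $\sigma_C$ over the seven vectors $(\pm1,1.02)$, $(0,-2.04)$, $\pm0.98\,u_{\pi/6}$ and $\pm0.98\,u_{5\pi/6}$. These are the edge vectors of the convex polygon with vertices
\[
(0,\pm1.02),\quad(0.49\sqrt3,\pm1.51),\quad(0.98\sqrt3,\pm1.02),\quad(1+0.98\sqrt3,\,0).
\]
All its vertices lie within distance $1.545$ of $(1.155,0)$, so \eqref{eq:disk} applies.
\end{proof}

\begin{lemma}\label{lem:lp}
$x_1-x_2+2y_1+y_2^2/2\le2.045$.
\end{lemma}
\begin{proof}
For $0\le s\le1/\sqrt3$, define the positive numbers
\[
a_1=\frac{2-\sqrt3+2s}3,\qquad a_2=\frac{2-s}3,\qquad r=2-a_1-a_2=\frac{2+\sqrt3-s}3 .
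\]
Since $y_1\le d_1,d_2$, we have
\[
x_1-x_2+2y_1+sy_2\le\sigma_C(1,r)+\sigma_C(-1,s)+a_1d_1+a_2d_2 .
\]
The right side is the sum of $\sigma_C$ over the following seven vectors, listed counterclockwise in three groups:
\[
a_1u_{\pi/6},\ (1,r);\qquad a_2u_{5\pi/6},\ (-1,s),\ a_1u_{7\pi/6};\qquad(0,-r-s),\ a_2u_{11\pi/6}.
\]
They add up to zero, so they are the edge vectors of a convex polygon. The sums of the first and the third group are
\[
A=\frac1{2\sqrt3}\bigl(2+\sqrt3+2s,\ 1+2\sqrt3\bigr)\quad\text{and}\quad\Bigl(\frac{2-s}{2\sqrt3},\ -1-\frac1{\sqrt3}-\frac s2\Bigr),
\]
and the latter is $A$ rotated by $-2\pi/3$. Hence the three vertices that separate the groups form an equilateral triangle of side $|A|$.

Within a group the directions differ by at most $\pi/3$. So each remaining vertex sees the corresponding side of the triangle at an angle of at least $2\pi/3$, and it lies in the circumscribed disk. That disk has radius $|A|/\sqrt3$, and \eqref{eq:disk} gives
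\begin{equation}\label{eq:B}
x_1-x_2+2y_1+sy_2\le B(s):=\tfrac13\sqrt{20+8\sqrt3+(8+4\sqrt3)s+4s^2}.
\end{equation}

If $y_2\le1/\sqrt3$, take $s=y_2$. It suffices to show that $B(s)\le2.045+s^2/2$. Using $s^4\ge s^2/2-1/16$, we find
\[
9(2.045+s^2/2)^2-9B(s)^2\ge3.64-14.93s+15.53s^2,
\]
and this quadratic is positive because its discriminant is negative.

If $1/\sqrt3<y_2\le2/3$, take $s=1/\sqrt3$. Then $B(s)<2.207$ and $y_2^2/2-sy_2\le\frac29-\frac2{3\sqrt3}<-0.162$, so the lemma again follows from \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G3}]
The region $\Gamma_3'$ is given by $0\le y\le2/3$ and $|x|\le f_3(y)$, where
\[
f_3(y)=\min\{(1-y^2)/2,\ 1.545-2y\}.
\]
A horizontal translate of $C$ lies in it if $x_1-x_2\le f_3(y_1)+f_3(y_2)$ for all pairs of points of $C$.

There are four cases, according to which terms attain the two minima. If both are quadratic, the inequality holds because $C$ fits in the church window and can be lowered to its base. If both are linear, it is Lemma~\ref{lem:ll}. The two mixed cases follow from Lemma~\ref{lem:lp}, applied to $C$ and to its mirror image in the $y$-axis, which also satisfies $h\le d_1,d_2$.
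\end{proof}

\section{Conclusion}
The equilateral triangle, optimal under half turns, is no longer optimal when quarter turns are allowed. We proved $0.5139\le\alpha_4<0.5253$ and $\alpha_3<0.5647$. The exact values remain open. The covering $\Gamma_4$ is minimal under inclusion, but the example of $\triangle_\beta$ shows that this does not imply least area, and we do not claim that $\Gamma_4$ is optimal. For $k=3$, a covering of all triangles of perimeter $2$ with area below $0.5634$ is given in~\cite{JYAT}. We do not know whether it covers all closed curves of length $2$.

\end{document}
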